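\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bbm,hyperref}

\DeclareFontFamily{U}{min}{}
\DeclareFontShape{U}{min}{m}{n}{<-> dmjhira}{}
\newcommand{\na}{\text{\usefont{U}{min}{m}{n}\symbol{'052}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\Tamb}{\mathscr{C}\textup{-Tamb}}
\newcommand{\tam}{\Tamb(\cC,\cC)}
\newcommand{\Bimod}{\operatorname{Bimod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\pto}{\nrightarrow}
\newcommand{\bK}{\mathbf{K}}
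\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rh}{\mathrm{h}}
\newcommand{\tT}{\mathtt{T}}
\newcommand{\tB}{\mathtt{B}}

\begin{document}
\title[Cyclic module categories and Tambara bimodules]{Cyclic module categories and Tambara bimodules: a short proof of the biequivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stroi\'nski proved that the cyclic module categories over an arbitrary monoidal category $\cC$, with Tambara modules as $1$-morphisms, form a bicategory biequivalent to that of monoids and bimodules in Tambara modules on $\cC$. We give a short, self-contained proof. One calculation with a decomposition of an identity morphism shows both that restriction to a generator is a pseudofunctor and that it is an equivalence on hom-categories. Essential surjectivity follows by reading a monoid as a category. The proof needs no free Tambara modules, no strictification and no coherence theorem.
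\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic way to study a module category over a monoidal category $\cC$ is to describe it by a monoid object. The model for such descriptions is due to Ostrik:

\begin{theorem*}[{\cite[Theorem~1]{Os}}]
Every indecomposable semisimple module category over a fusion category $\cC$ is equivalent to the category of right modules over a monoid in $\cC$.
\end{theorem*}

Semisimplicity can be relaxed, see \cite[Chapter~7]{EGNO} and \cite{MMMT}, but without duals the monoids in $\cC$ no longer suffice \cite[Example~2.20]{DSPS}. Stroi\'nski \cite{St} found a replacement that works for every $\cC$: the monoids in the category $\tam$ of Tambara modules, introduced in \cite{Ta}. An object $X$ of a module category $\bM$ gives such a monoid $[X,X]$. A Tambara module $\Psi\colon\bM\pto\bN$, together with an object $Y\in\bN$, gives a $[Y,Y]$-$[X,X]$-bimodule $\Psi[Y,X]$. They are defined by
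\[
[X,X](\rF,\rG)=\bM(\rF X,\rG X),\qquad \Psi[Y,X](\rF,\rG)=\Psi(\rF Y,\rG X).
\]
Let $\Tamb_c$ be the bicategory of very cyclic module categories and Tambara modules, and choose a generator in each of its objects. Our purpose is to give a simple proof of the main theorem of \cite{St}, which is Theorem~2 there.

\begin{introtheorem}[Theorem~\ref{Main}]\label{Intro1}
The assignments $\bM\mapsto[X,X]$ and $\Psi\mapsto\Psi[Y,X]$ define a biequivalence
$\na\colon\Tamb_c\to\Bimod(\tam)$.
\end{introtheorem}

We assume no rigidity, finiteness or strictness. The proof applies equally to cyclic module categories, which are generated only up to direct sums and summands.

The argument follows a familiar one for rings. If $e$ is an idempotent in a ring $R$ with $ReR=R$, then a decomposition $1=\sum a_ieb_i$ shows that $Me\otimes_{eRe}eN\cong M\otimes_RN$, and the Morita equivalence of $R$ with $eRe$ follows. In our setting, a Tambara module $\Psi$ can be restricted along any two module functors, giving $\Psi[\Lambda,\Phi]=\Psi(\Lambda-,\Phi-)$. If $\Lambda\colon\cC\to\bN$ is given by acting on a generator, the same calculation yields
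\begin{equation}\label{IntroKey}
\Sigma[\Omega,\Lambda]\otimes_{[\Lambda,\Lambda]}\Psi[\Lambda,\Phi]\;\cong\;(\Sigma\diamond\Psi)[\Omega,\Phi].
\end{equation}
The outer functors $\Omega$ and $\Phi$ play no part in the calculation, so they can be arbitrary. When they come from generators, \eqref{IntroKey} says that $\na$ is a pseudofunctor. When we allow them to be identity functors, \eqref{IntroKey} recovers $\Psi$ from $\Psi[Y,X]$, and gives a formula for the inverse of $\na$ on hom-categories. It remains to realize a given monoid $\tT$, and for this we take the category whose hom-spaces are the spaces $\tT(\rF,\rG)$.

The only earlier proof we know of is that of \cite[Sections~5--8]{St}. It realizes $\tT$ by a category of free $\tT$-modules, whose hom-spaces and composition are computed using the free Tambara modules of \cite{PS}. For the local equivalence, it proves that $\na$ is compatible with change of $\cC$, replaces $\cC$ and its module categories by ones that are free on objects, and uses the coherence theorem to extend first bimodules and then their morphisms. None of these steps occurs here. We use no result of \cite{St}. We quote two general facts, both stated in Section~\ref{Bimodules} and both also used in \cite{St}: the construction of the bicategory of bimodules, and the usual criterion for a biequivalence.

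Both of our ingredients have well-known precedents. The calculation for rings is classical Morita theory \cite[Chapter~II]{Ba}. Its version for categories without an action belongs to the theory of Cauchy completion and Cauchy density \cite{BD}, \cite{DM}. Monoids in profunctors correspond to identity-on-objects functors, see \cite[Section~2.1]{He} and \cite[Theorem~3.9]{Ro}. Monoids in profunctors with an action appear in the semantics of arrows \cite{JHH}, \cite{As}, and the Kleisli categories of lax module monads are used for reconstruction in \cite{SZ}. The abstract relation between Kleisli objects and bimodules is studied in \cite{Wo}, \cite{CKW}, \cite{GJ} and \cite{GS}; it motivated our approach, but we do not invoke it. Our contribution is the reduction of Theorem~\ref{Intro1} to these two elementary ingredients.

They also give a direct proof of the principal application, \cite[Theorem~3]{St}, which avoids the representability theorem for adjoint Tambara modules used there.

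\begin{introtheorem}[Theorem~\ref{Morita}]\label{Intro2}
Two cyclic module categories, with generators $X$ and $Y$, are equivalent exactly when $[X,X]$ and $[Y,Y]$ are Morita equivalent.
\end{introtheorem}

The sections have the following contents.
\begin{itemize}
\item Section~\ref{Prelim} fixes notation and recalls the definitions.
\item Section~\ref{Defining} proves \eqref{IntroKey} and constructs $\na$.
\item Section~\ref{Surj} proves essential surjectivity.
\item Section~\ref{Local} inverts $\na$ on hom-categories, completing the proof of Theorem~\ref{Intro1}.
\item Section~\ref{Classify} deduces Theorem~\ref{Intro2}.
\end{itemize}

\section{Preliminaries}\label{Prelim}

\subsection{Notation}

We work over a field $\Bbbk$: categories and functors are $\Bbbk$-linear, and tensor products and actions are bilinear. The proofs hold verbatim over a commutative ring. We fix a monoidal category $\cC$, with unit $\one$ and with tensor product written as juxtaposition. We take $\cC$ and its module categories to be small, so that coends over them exist.

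\emph{Composition is written from left to right}, as $f\cdot g=g\circ f$. Functors and actions bind more tightly than $\cdot$, which binds more tightly than $\otimes$. We omit the subscripts of a natural transformation when the formula determines them.

\subsection{Module categories}

A \emph{module category} is a category $\bM$ with an action functor $(\rF,X)\mapsto\rF X$ from $\cC\otimes_\Bbbk\bM$ to $\bM$, and natural isomorphisms
\[
\mathbf m\colon\rG(\rF X)\to(\rG\rF)X,\qquad \mathbf m^0\colon X\to\one X
\]
satisfying the pentagon and unit axioms \cite[Section~7.1]{EGNO}. These \emph{constraints} are denoted by $\mathbf k,\mathbf l,\mathbf n$ for module categories $\bK,\bL,\bN$. A \emph{module functor} $\Phi\colon\bK\to\bM$ is a functor with a natural isomorphism $\phi\colon\rF(\Phi K)\to\Phi(\rF K)$ such that
\begin{equation}\label{ModFun}
\rG\phi\cdot\phi\cdot\Phi\mathbf k=\mathbf m\cdot\phi,\qquad \Phi\mathbf k^0=\mathbf m^0\cdot\phi .
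\end{equation}
It is \emph{strict} if $\phi$ is the identity. For module functors $\Lambda,\Omega$ we write $\lambda,\omega$ in place of $\phi$. Each $X\in\bM$ gives a module functor $\Phi_X\colon\cC\to\bM$, with $\Phi_X(\rF)=\rF X$ and $\phi=\mathbf m$.

Following \cite{St}, we call $\bM$ \emph{very cyclic} with generator $X$ if every object is isomorphic to some $\rF X$. We call it \emph{cyclic} with generator $X$ if it is Cauchy complete (additive, with split idempotents) and every object is a summand of a finite direct sum of objects $\rF X$. In both cases $\Phi_X$ has the following property.

\begin{definition}
A module functor $\Lambda\colon\cC\to\bN$ is \emph{dominant} if for each $V\in\bN$ there are finitely many objects $\rH_i\in\cC$ and morphisms
\begin{equation}\label{Decomp}
a_i\colon V\to\Lambda\rH_i,\quad b_i\colon\Lambda\rH_i\to V\qquad\text{with}\qquad\sum\nolimits_i a_i\cdot b_i=\id_V .
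\end{equation}
\end{definition}

\subsection{Tambara modules}

A profunctor $\Psi\colon\bM\pto\bN$ is a functor $\bN^{\mathrm{op}}\otimes_\Bbbk\bM\to\mathbf{Vec}_\Bbbk$. We think of $p\in\Psi(Y,X)$ as an arrow from $Y$ to $X$, and write $g\cdot p\cdot f$ for $\Psi(g,f)(p)$. In this notation the definition of \cite[Definition~4.1]{CEGLMPR} and \cite[Section~2]{St} reads as follows.

\begin{definition}
A \emph{Tambara module} $\Psi\colon\bM\pto\bN$ between module categories is a profunctor with linear maps $\Psi(Y,X)\to\Psi(\rF Y,\rF X)$, $p\mapsto\rF p$, such that
\begin{align}
\rF(g\cdot p\cdot f)&=\rF g\cdot\rF p\cdot\rF f,\tag{T1}\label{T1}\\
\rF p\cdot\rh X&=\rh Y\cdot\rF'p\qquad\text{for }\rh\colon\rF\to\rF',\tag{T2}\label{T2}\\
\rG(\rF p)\cdot\mathbf m&=\mathbf n\cdot(\rG\rF)p,\tag{T3}\label{T3}\\
p\cdot\mathbf m^0&=\mathbf n^0\cdot\one p.\tag{T4}\label{T4}
\end{align}
A \emph{Tambara morphism} is a natural transformation commuting with the maps $p\mapsto\rF p$.
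\end{definition}

These are the $1$- and $2$-morphisms of the bicategory $\Tamb$. The composite of $\Psi\colon\bM\pto\bN$ and $\Sigma\colon\bN\pto\bQ$ is a coend: $(\Sigma\diamond\Psi)(Z,X)$ is the quotient of $\bigoplus_{V\in\bN}\Sigma(Z,V)\otimes_\Bbbk\Psi(V,X)$ by the relations
\begin{equation}\label{Coend}
s\cdot g\otimes p=s\otimes g\cdot p\qquad(g\text{ a morphism of }\bN).
\end{equation}
Its Tambara structure is $\rF(s\otimes p)=\rF s\otimes\rF p$. The identity $1$-morphism of $\bM$ is $\bM(-,-)$, with the given action on morphisms. The associator rebrackets tensors. The unitors are $g\otimes p\mapsto g\cdot p$ and $p\otimes f\mapsto p\cdot f$, and their inverses insert an identity morphism.

We let $\Tamb_c$ be the full subbicategory on the very cyclic module categories, as in \cite{St}, or else the full subbicategory on the cyclic ones. \emph{Everything below is proved for both readings.}

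\subsection{Bimodules}\label{Bimodules}

The pointwise image of a Tambara morphism is stable under $p\mapsto g\cdot p\cdot f$ and $p\mapsto\rF p$. Hence cokernels, and so coequalizers, of Tambara morphisms exist and are computed pointwise. They are preserved by $\diamond$ in each variable, because they commute with $\otimes_\Bbbk$ and with coends.

Let $\tT$ be a monoid in $\tam$, acting on $\Sigma\colon\cC\pto\bQ$ from the right and on $\Psi\colon\bM\pto\cC$ from the left. We write both actions with a dot. The coequalizer of the two maps $\Sigma\diamond\tT\diamond\Psi\to\Sigma\diamond\Psi$ is a Tambara module $\Sigma\otimes_\tT\Psi\colon\bM\pto\bQ$. Its value at $(Z,X)$ is the quotient of $\bigoplus_{\rH\in\cC}\Sigma(Z,\rH)\otimes_\Bbbk\Psi(\rH,X)$ by the relations
\begin{equation}\label{Balanced}
s\cdot t\otimes_{\rH'}p=s\otimes_{\rH}t\cdot p\qquad(t\in\tT(\rH,\rH')),
\end{equation}
where the subscript records the summand. The relations \eqref{Coend} are among these, with $t$ in the image of the unit of $\tT$. If $\Sigma$ or $\Psi$ is a bimodule, its other action descends to $\Sigma\otimes_\tT\Psi$.

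We use the following standard facts.
\begin{itemize}
\item In a monoidal category with coequalizers that are preserved by the tensor product in each variable, the monoids, bimodules and bimodule morphisms form a bicategory \cite[Section~4.2]{GJ}. Composition is the balanced tensor product, the associator is induced by that of the monoidal category, and the unitors are induced by the actions. This defines $\Bimod(\tam)$. Two monoids are \emph{Morita equivalent} if they are equivalent in this bicategory.
\item A pseudofunctor is a biequivalence if it is an equivalence on all hom-categories and is essentially surjective, meaning surjective on objects up to equivalence \cite[Theorem~7.4.1]{JY}.
\end{itemize}

\section{Restriction and the pseudofunctor \texorpdfstring{$\na$}{na}}\label{Defining}

Let $\Psi\colon\bM\pto\bN$ be a Tambara module, and let $\Phi\colon\bK\to\bM$ and $\Lambda\colon\bL\to\bN$ be module functors. Put
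\[
\Psi[\Lambda,\Phi](L,K)=\Psi(\Lambda L,\Phi K),\qquad \rF*p=\lambda^{-1}\cdot\rF p\cdot\phi .
\]
If $\Psi$ is an identity $1$-morphism, we write just $[\Lambda,\Phi]$. We abbreviate $\Phi_X$ to $X$ inside square brackets. The next two lemmas only check that the structures in Theorem~\ref{Intro1} are well defined.

\begin{lemma}\label{Restriction}
The maps $p\mapsto\rF*p$ make $\Psi[\Lambda,\Phi]\colon\bK\pto\bL$ a Tambara module, functorially in $\Psi$.
\end{lemma}

\begin{proof}
Axioms \eqref{T1} and \eqref{T2} follow from the same axioms for $\Psi$ and the naturality of $\lambda$ and $\phi$. For \eqref{T3} and \eqref{T4}, apply in turn \eqref{ModFun} for $\Phi$, the axiom for $\Psi$, and \eqref{ModFun} for $\Lambda$:
\begin{align*}
(\rG*(\rF*p))\cdot\Phi\mathbf k
&=\lambda^{-1}\cdot\rG\lambda^{-1}\cdot\rG(\rF p)\cdot\mathbf m\cdot\phi\\
&=\lambda^{-1}\cdot\rG\lambda^{-1}\cdot\mathbf n\cdot(\rG\rF)p\cdot\phi
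=\Lambda\mathbf l\cdot((\rG\rF)*p),\\
p\cdot\Phi\mathbf k^0&=p\cdot\mathbf m^0\cdot\phi=\mathbf n^0\cdot\one p\cdot\phi=\Lambda\mathbf l^0\cdot(\one*p).
\end{align*}
A Tambara morphism commutes with each operation in the definition of $\rF*p$, so it restricts to a Tambara morphism.
\end{proof}

\begin{lemma}\label{Actions}
If $\bK=\cC$, then $[\Phi,\Phi]$ is a monoid under composition, with unit $\rh\mapsto\Phi\rh$, and it acts on $\Psi[\Lambda,\Phi]$ by $p\otimes f\mapsto p\cdot f$. If $\bL=\cC$, then $[\Lambda,\Lambda]$ acts by $g\otimes p\mapsto g\cdot p$. These actions are natural in $\Psi$, and commute when both are defined.
\end{lemma}

\begin{proof}
Since $\cdot$ is associative, $p\otimes f\mapsto p\cdot f$ is a well-defined morphism of profunctors. It is a Tambara morphism because
\[
(\rF*p)\cdot(\rF*f)=\lambda^{-1}\cdot\rF p\cdot\phi\cdot\phi^{-1}\cdot\rF f\cdot\phi=\rF*(p\cdot f).
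\]
The left action is symmetric, and the multiplication is a special case. The unit is a Tambara morphism because $\rF*\Phi\rh=\Phi(\rF\rh)$, by naturality of $\phi$. The unit axioms hold because a morphism $\rh$ of $\cC$ acts on a restriction through $\Phi\rh$ or $\Lambda\rh$. The other axioms are instances of the associativity of $\cdot$. Tambara morphisms commute with $\cdot$, which gives naturality in $\Psi$.
\end{proof}

We come to the calculation on which the proof rests.

\begin{lemma}\label{Key}
Let $\Psi\colon\bM\pto\bN$ and $\Sigma\colon\bN\pto\bQ$ be Tambara modules, and let $\Lambda\colon\cC\to\bN$ be dominant. For \emph{any} module functors $\Phi\colon\bK\to\bM$ and $\Omega\colon\bL\to\bQ$, the map
\[
\mathtt c\colon\Sigma[\Omega,\Lambda]\otimes_{[\Lambda,\Lambda]}\Psi[\Lambda,\Phi]\longrightarrow(\Sigma\diamond\Psi)[\Omega,\Phi],\qquad s\otimes_\rH p\longmapsto s\otimes p,
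\]
is an isomorphism of Tambara modules, natural in $\Sigma$ and $\Psi$. It respects the action of $[\Phi,\Phi]$ if $\bK=\cC$, and that of $[\Omega,\Omega]$ if $\bL=\cC$.
\end{lemma}

\begin{proof}
The relations \eqref{Balanced} in the source move an arbitrary morphism $\Lambda\rH\to\Lambda\rH'$ of $\bN$ across the tensor sign. They hold in the target by \eqref{Coend}, so $\mathtt c$ is well defined. Its formula shows that it commutes with the outer actions and with morphisms of $\Sigma$ and $\Psi$. It is a Tambara morphism because in the target
\[
(\rF*s)\otimes(\rF*p)=\omega^{-1}\cdot\rF s\cdot\lambda\otimes\lambda^{-1}\cdot\rF p\cdot\phi=\rF*(s\otimes p).
\]

It remains to invert the component of $\mathtt c$ at each $(L,K)$. Choose a decomposition \eqref{Decomp} for every $V\in\bN$. For $s\in\Sigma(\Omega L,V)$ and $p\in\Psi(V,\Phi K)$, set
\[
\mathtt d(s\otimes p)=\sum\nolimits_i s\cdot a_i\otimes_{\rH_i}b_i\cdot p .
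\]
Let $g\colon V\to V'$ and $p'\in\Psi(V',\Phi K)$, and let $(\rH'_j,a'_j,b'_j)$ be the decomposition chosen for $V'$. Moving $b_i\cdot g\cdot a'_j\colon\Lambda\rH_i\to\Lambda\rH'_j$ across the tensor sign gives
\begin{align*}
\mathtt d(s\cdot g\otimes p')&=\sum\nolimits_{i,j}s\cdot a_i\cdot(b_i\cdot g\cdot a'_j)\otimes_{\rH'_j}b'_j\cdot p'\\
&=\sum\nolimits_{i,j}s\cdot a_i\otimes_{\rH_i}(b_i\cdot g\cdot a'_j)\cdot b'_j\cdot p'=\mathtt d(s\otimes g\cdot p').
\end{align*}
Thus $\mathtt d$ is well defined. In both $\mathtt c(\mathtt d(s\otimes p))$ and $\mathtt d(\mathtt c(s\otimes_\rH p))$ we may move $a_i$ across the tensor sign; in the second this is because $V=\Lambda\rH$. Since $\sum_ia_i\cdot b_i=\id_V$, both composites are identities.
\end{proof}

Now choose a generator in each object of $\Tamb_c$. We denote those of $\bM$ and $\bN$ by $X$ and $Y$.

\begin{corollary}\label{Pseudo}
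The monoids $\na(\bM)=[X,X]$, the functors $\Psi\mapsto\Psi[Y,X]$ and the isomorphisms $\mathtt c$ form a strictly unital pseudofunctor $\na\colon\Tamb_c\to\Bimod(\tam)$.
\end{corollary}

\begin{proof}
The identity $\bM(-,-)$ is sent to the regular bimodule $[X,X]$. Both sides of the associativity axiom send $(r\otimes s)\otimes p$ to $r\otimes(s\otimes p)$. Both sides of the left unit axiom send $g\otimes p$ to $g\cdot p$, and both sides of the right one send $p\otimes f$ to $p\cdot f$.
\end{proof}

This is the pseudofunctor of \cite[Section~5]{St}: its monoids, bimodules and coherence morphisms are given by the same formulas.

\begin{corollary}\label{Change}
If $\Phi,\Lambda\colon\cC\to\bM$ are dominant, then $[\Phi,\Phi]$ and $[\Lambda,\Lambda]$ are Morita equivalent.
\end{corollary}

\begin{proof}
Lemma~\ref{Key} for $\Sigma=\Psi=\bM(-,-)$, followed by the unitor, gives bimodule isomorphisms $[\Phi,\Lambda]\otimes_{[\Lambda,\Lambda]}[\Lambda,\Phi]\cong[\Phi,\Phi]$ and $[\Lambda,\Phi]\otimes_{[\Phi,\Phi]}[\Phi,\Lambda]\cong[\Lambda,\Lambda]$.
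\end{proof}

\section{Essential surjectivity of \texorpdfstring{$\na$}{na}}\label{Surj}

The axioms \eqref{T2}--\eqref{T4} have the form of naturality squares. For a monoid, they are naturality squares in its Kleisli category.

\begin{lemma}\label{Kleisli}
Let $\bK$ be a module category and $\tT$ a monoid in $\Tamb(\bK,\bK)$. There is a module category $\bK_\tT$ with the objects of $\bK$ and with hom-spaces $\tT(K,K')$, in which composition is the multiplication of $\tT$ and each $\rF\in\cC$ acts on morphisms by the Tambara structure. The unit of $\tT$ is a strict module functor $J\colon\bK\to\bK_\tT$ that is the identity on objects.
\end{lemma}

\begin{proof}
Write $t\cdot t'$ for the multiplication, which is associative, and $J$ for the unit. The unit axioms say that $Jg\cdot t=g\cdot t$ and $t\cdot Jf=t\cdot f$ for morphisms $f,g$ of $\bK$. Hence $\bK_\tT$ is a category with identities $J(\id)$. Moreover $Jg\cdot Jf=g\cdot Jf=J(g\cdot f)$, so $J$ is a functor.

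The multiplication and the unit are Tambara morphisms, that is,
\[
\rF(t\cdot t')=\rF t\cdot\rF t',\qquad\rF(Jf)=J(\rF f).
\]
So $K\mapsto\rF K$, $t\mapsto\rF t$ is an endofunctor of $\bK_\tT$. Let $\rh\colon\rF\to\rF'$ act by the morphisms $J(\rh K)$, and take $J\mathbf k$ and $J\mathbf k^0$ as constraints. These three families are natural in $K\in\bK_\tT$ by \eqref{T2}, \eqref{T3} and \eqref{T4}, respectively. What remains is functoriality in $\rh$, naturality of $J\mathbf k$ in its two variables from $\cC$, and the pentagon and unit axioms. Since $J$ commutes with the action, each of these equations is the image under $J$ of the same equation in $\bK$. By construction, $J$ is a strict module functor.
\end{proof}

\begin{proposition}\label{EssSurj}
Every monoid $\tT$ in $\tam$ is Morita equivalent to $\na(\bM)$ for some $\bM\in\Tamb_c$.
\end{proposition}

\begin{proof}
The module category $\cC_\tT$ is very cyclic, since $J$ carries the unitors $\rF\one\cong\rF$ to isomorphisms. In the very cyclic case, let $\bM=\cC_\tT$. In the cyclic case, let $\bM$ be its Cauchy completion, the category of idempotent matrices over $\cC_\tT$ with the entrywise action; this is cyclic and contains $\cC_\tT$ as a full module subcategory. In either case $J\colon\cC\to\bM$ is dominant, and $[J,J]=\tT$ as monoids. By Corollary~\ref{Change}, this monoid is Morita equivalent to $[X,X]$ for the chosen generator $X$ of $\bM$.
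\end{proof}

\section{Inverting \texorpdfstring{$\na$}{na} on hom-categories}\label{Local}

\begin{proposition}\label{LocEq}
Let $\Phi\colon\cC\to\bM$ and $\Lambda\colon\cC\to\bN$ be dominant. Then $\Psi\mapsto\Psi[\Lambda,\Phi]$ is an equivalence from $\Tamb(\bM,\bN)$ to the category of $[\Lambda,\Lambda]$-$[\Phi,\Phi]$-bimodules, with quasi-inverse
\[
\tB\longmapsto\widehat\tB=\big([\Id_\bN,\Lambda]\otimes_{[\Lambda,\Lambda]}\tB\big)\otimes_{[\Phi,\Phi]}[\Phi,\Id_\bM].
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{Actions} and Section~\ref{Bimodules}, $\widehat\tB$ is a Tambara module $\bM\pto\bN$, functorial in $\tB$. For $\tB=\Psi[\Lambda,\Phi]$, two applications of Lemma~\ref{Key}, each followed by a unitor of $\Tamb$, give isomorphisms natural in $\Psi$:
\[
\widehat\tB\;\cong\;\Psi[\Id_\bN,\Phi]\otimes_{[\Phi,\Phi]}[\Phi,\Id_\bM]\;\cong\;\Psi[\Id_\bN,\Id_\bM]=\Psi .
\]
For an arbitrary bimodule $\tB$, restricting $\widehat\tB$ affects only the two outer factors, so
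\[
\widehat\tB[\Lambda,\Phi]=\big([\Lambda,\Lambda]\otimes_{[\Lambda,\Lambda]}\tB\big)\otimes_{[\Phi,\Phi]}[\Phi,\Phi].
\]
Indeed, both sides have the same generators $g\otimes x\otimes f$, the same relations and the same bimodule actions, and on both sides $\rF$ sends $g\otimes x\otimes f$ to $\lambda^{-1}\cdot\rF g\cdot\lambda\otimes\rF x\otimes\phi^{-1}\cdot\rF f\cdot\phi$. The unitors of $\Bimod(\tam)$ identify the right-hand side with $\tB$, naturally in $\tB$.
\end{proof}

\begin{theorem}\label{Main}
For every choice of generators, $\na\colon\Tamb_c\to\Bimod(\tam)$ is a biequivalence.
\end{theorem}

\begin{proof}
Corollary~\ref{Pseudo} makes $\na$ a pseudofunctor. Proposition~\ref{EssSurj} gives essential surjectivity, and Proposition~\ref{LocEq}, with $\Phi=\Phi_X$ and $\Lambda=\Phi_Y$, gives the equivalences of hom-categories.
\end{proof}

\begin{remark}
Dominance is exactly the hypothesis needed. Let $X$ be any object of a module category $\bM$. The sums of morphisms factoring through objects $\rF X$ form a Tambara submodule of $\bM(-,-)$, and the quotient $\Psi$ satisfies $\Psi[X,X]=0$. If the functor $(-)[X,X]$ is faithful on $\Tamb(\bM,\bM)$, then $\Psi=0$, which says that $\Phi_X$ is dominant.
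\end{remark}

\section{The Morita theorem for cyclic module categories}\label{Classify}

To pass from an equivalence in $\Tamb$ to an equivalence of module categories, we apply Lemma~\ref{Kleisli} to the analogue of the matrix ring of a Morita context.

\begin{theorem}\label{Morita}
Cyclic module categories $\bM$ and $\bN$, with generators $X$ and $Y$, are equivalent as module categories exactly when $[X,X]$ and $[Y,Y]$ are Morita equivalent.
\end{theorem}

\begin{proof}
Let $E\colon\bM\to\bN$ be an equivalence of module categories. Then $\Lambda=E\circ\Phi_X$ is dominant, and $f\mapsto Ef$ is an isomorphism of monoids $[X,X]\cong[\Lambda,\Lambda]$. By Corollary~\ref{Change}, the latter is Morita equivalent to $[Y,Y]$.

Conversely, suppose the monoids are Morita equivalent. Theorem~\ref{Main} gives quasi-inverse Tambara modules $\Psi\colon\bM\pto\bN$ and $\Sigma\colon\bN\pto\bM$. Write the isomorphisms $\Sigma\diamond\Psi\cong\bM(-,-)$ and $\Psi\diamond\Sigma\cong\bN(-,-)$ as $s\otimes p\mapsto s\cdot p$ and $p\otimes s\mapsto p\cdot s$. Every equivalence in a bicategory is part of an adjoint equivalence \cite[Section~6.2]{JY}, so we may assume the triangle identities. These read
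\[
(p\cdot s)\cdot p'=p\cdot(s\cdot p'),\qquad(s\cdot p)\cdot s'=s\cdot(p\cdot s').
\]
Let $\bK$ be the disjoint union of $\bM$ and $\bN$, with only zero morphisms between the two parts. Then
\[
\tT=\begin{pmatrix}\bM(-,-)&\Sigma\\ \Psi&\bN(-,-)\end{pmatrix}
\]
is a monoid in $\Tamb(\bK,\bK)$ under $\cdot$, with unit the inclusion of the diagonal. Two cases of associativity are displayed above. The others follow from \eqref{Coend}, the naturality of the two isomorphisms and the functoriality of the four entries.

By Lemma~\ref{Kleisli}, $\bM$ and $\bN$ are full module subcategories of $\bK_\tT$. Let $V\in\bN$. Since $\Psi\diamond\Sigma\to\bN(-,-)$ is surjective, we have $\id_V=\sum_ip_i\cdot s_i$. Thus, in $\bK_\tT$, the object $V$ is a retract of a finite direct sum of objects of $\bM$. That sum exists in $\bM$ and the corresponding idempotent splits there, so $V$ is isomorphic to an object of $\bM$. The inclusion $\bM\to\bK_\tT$ is therefore an equivalence of module categories. By symmetry, so is $\bN\to\bK_\tT$.
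\end{proof}

\end{document}
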